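\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathcal Q}
\newcommand\CP{\mathbb C\mathrm P^1}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem*{NoNumberTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Construction}{Construction}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Hyperelliptic components by counting angles]
{Hyperelliptic Components of the Strata of Quadratic Differentials
by Counting Cone Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32G15, 30F30, 30F60}
\keywords{Quadratic differentials, strata, ramified coverings,
hyperelliptic components}

\begin{abstract}
Lanneau proved that a ramified covering strictly increases the
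dimension of a stratum of quadratic differentials, except in three
hyperelliptic series and three exceptional cases. We deduce this
theorem from one identity, which writes the change of dimension as $-2$
plus a sum of nonnegative terms.

We also give a short proof of his second theorem, which decides when a
stratum with a hyperelliptic component is connected.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\psi$ be a nonzero meromorphic quadratic differential, with at
worst simple poles, on a closed connected Riemann surface $M$ of genus
$g$. Near each point one can write $\psi=z^k(dz)^2$, where $k\ge-1$ is
the \emph{order} of the point. The orders add up to $4g-4$. Zeros and
poles are called \emph{singularities}, and $\psi$ is called a
\emph{square} if it is the square of an Abelian differential.

The stratum $\Q(k_1,\dots,k_n)$ is the moduli space of pairs $(M,\psi)$
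such that $\psi$ is not a square and has singularities of orders
$k_1,\dots,k_n$. An entry $k_i=0$ stands for a marked regular point,
and exponents indicate repeated entries.

Pulling differentials back by a ramified covering sends a stratum $\Q$
locally to another stratum $\tilde\Q$. To find the connected components
that arise in this way, one has to know when the two dimensions agree.
The answer is the main theorem of Lanneau's paper \cite[Theorem~1]{L04}:
apart from the hyperelliptic double coverings and three exceptional
pairs of strata, one always has $\dim\Q<\dim\tilde\Q$.

Our proof starts from the observation that the dimension of a stratum is
the sum of its cone angles, counted in full turns. Cone angles
multiply under ramification, and this leads to an identity
$$
2(\dim\tilde\Q-\dim\Q)=4g-4+\sum_P c(P),\qquad c(P)\ge0,
$$
where $P$ runs over the singularities and marked points of the base. A
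zero or a marked point contributes at least $2$, and a zero contributes
at least $5$ if the degree exceeds two. The list of coverings can be
read off from these bounds. The only result about moduli spaces used in
this proof is the formula for the dimension of a stratum.

\begin{Remark}
The covering construction is due to Kontsevich and Zorich \cite{KZ}.
Lanneau's proof turns the equality of dimensions into an inequality in
the genus and five further parameters, whose solutions are then
examined case by case. A separate lemma, proved in cohomological
coordinates, shows that the dimension cannot drop. The identity above
replaces both steps.

Apisa and Wright determine when a generic surface of a stratum covers
another surface \cite[Lemma~4.5]{AW21}, \cite[Lemma~9.1]{AW20}. Their
argument uses the saddle connections of a generic surface, and refers to
\cite{KZ,L04} for the concluding Riemann--Hurwitz count. The indexing of
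the three hyperelliptic series by a pair $(a,b)$, which we adopt, appears
in \cite[Section~9.1]{AW20}.
\end{Remark}

\begin{Remark}
The classification of all connected components is announced, but not
proved, in \cite{L04}, and we do not treat it. It is carried out in
\cite{L08}, with a correction in \cite{CM}. For $k$-differentials, the
hyperelliptic components were listed by Chen and Gendron \cite{CG} and
the remaining ones by Apisa and Aygun \cite{AA}.
\end{Remark}

Section~\ref{s:coverings} fixes the setting.
Section~\ref{s:hyperelliptic} defines the hyperelliptic coverings and
proves the main result, Theorem~\ref{thm:main}. Section~\ref{s:flat} is
not needed for that proof. There we recover \cite[Theorem~2]{L04} as
Theorem~\ref{thm:connected}, using one explicit flat cylinder in place of
the ergodicity of the Teichm\"uller flow, the existence theorem of Masur
and Smillie, and the surgeries that break up a zero. This gives the
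following statement of \cite{L04}.

\begin{Corollary}
In genus at least three, every stratum of one of the forms
$$
\Q(a,a,b,b),\qquad \Q(a,a,4j+2),\qquad \Q(4i+2,4j+2),
$$
with $a,b\ge-1$ odd and $i,j\ge0$, has a hyperelliptic component and at
least one other component. In genera one and two the same is true of
$\Q(6,-1,-1)$ and $\Q(3,3,-1,-1)$, and the five remaining strata of these
forms are connected.
\end{Corollary}

\section{Strata and Ramified Coverings}
\label{s:coverings}

We recall the dimension formula; see \cite{Masur,Veech}.

\begin{NoNumberTheorem}[Masur; Veech]
A nonempty stratum $\Q(k_1,\dots,k_n)$ in genus $g$ is a complex orbifold
of dimension $2g+n-2$.
\end{NoNumberTheorem}

Define the \emph{angle} of a point of order $k$ to be $k+2$. This is its
cone angle in the flat metric $|\psi|$, counted in half-turns. Since
$\sum k_i=4g-4$, the dimension formula becomes
\begin{equation}
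\label{eq:dim}
2\dim\Q(k_1,\dots,k_n)=\sum_{i=1}^n(k_i+2).
\end{equation}

The next lemma is the elementary part of the list of empty strata in
\cite{MS} that we need.

\begin{Lemma}
\label{lm:empty}
The strata $\Q(\emptyset)$, $\Q(1,-1)$ and $\Q(4)$ are empty.
\end{Lemma}

\begin{proof}
On a torus $\psi=h\,(dz)^2$ for an elliptic function $h$. In the first
case $h$ is constant, so $\psi$ is a square. In the second case $h$ has
degree one, which is impossible.

On a curve $y^2=p(x)$ of genus two, the holomorphic quadratic
differentials are $R(x)(dx)^2/y^2$ with $\deg R\le2$. Each is thus a
product of two Abelian differentials. If the product has only one zero,
the factors have the same divisor, and the product is a square.
\end{proof}

\begin{Construction}
\label{constr}
Let $\pi:\tilde M\to M$ be a connected ramified covering of degree
$d\ge2$, and put $\tilde\psi=\pi^*\psi$. Let $\Sigma\subset M$ consist
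of the singularities of $\psi$ and the critical values of $\pi$. The
points of $\Sigma$ of order $0$ are the marked points of $M$; in
particular \emph{every marked point is a critical value}. No point of
$\tilde M$ is marked. If $\tilde\psi$ is not a square, then neither is
$\psi$, and we write $\Q$ and $\tilde\Q$ for the strata of $\psi$ and
$\tilde\psi$.
\end{Construction}

These are the conventions of \cite[Section~2]{L04}. Deforming $\psi$
together with the covering gives the local mapping $\Q\to\tilde\Q$
considered there.

Suppose that $\tilde P$ has ramification index $e$ and lies above a point
of order $k$. Substituting $z=w^e$ in $z^k(dz)^2$ shows that the order
$\tilde k$ of $\tilde\psi$ at $\tilde P$ satisfies
\begin{equation}
\label{eq:local}
\tilde k+2=e\,(k+2).
\end{equation}
In particular, all singularities of $\tilde\psi$ lie above $\Sigma$.

\section{Hyperelliptic Components}
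\label{s:hyperelliptic}

\subsection{Double Coverings of the Sphere}

For a double covering, call a point of $\Sigma$ \emph{special} unless it
is both a pole and a critical value.

\begin{Definition}
\label{def:standard}
Let $a,b\ge-1$. A double covering of $(\CP,\psi)$ is \emph{standard of
type $(a,b)$} if it has exactly two special points, of orders $a$ and $b$,
and each of them is a critical value if and only if its order is even.
\end{Definition}

\begin{Lemma}
\label{lm:parity}
Suppose that a double covering of $(\CP,\psi)$ has at most two special
points. Then it is standard if and only if $\tilde\psi$ is not a square.
\end{Lemma}

\begin{proof}
Choose a coordinate $x$ with $\infty\notin\Sigma$. Write
$\psi=h(x)(dx)^2$, and write the covering as $y^2=p(x)$ with $p$
square-free. Let $D$ be the set of points where the rational function
$hp$ has odd order. It consists of the critical values of even order and
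the noncritical values of odd order, so all its points are special. Also
$|D|$ is even. Hence either $D$ is empty, or $|D|=2$, and the latter says
exactly that the covering is standard.

Now $h$ is a square in $\C(x,y)$ if and only if $h$ or $hp$ is a square
in $\C(x)$. The function $h$ is not, since $\psi$ has simple poles. So
$\tilde\psi$ is a square if and only if $D$ is empty.
\end{proof}

Let $[a]$ denote the pair $a,a$ if $a$ is odd, and the single entry
$2a+2$ if $a$ is even. By~\eqref{eq:local}, a standard covering of type
$(a,b)$ gives a mapping
\begin{equation}
\label{eq:standard}
\Q(a,b,-1^{a+b+4})\longrightarrow\Q_{a,b}:=\Q([a],[b]).
\end{equation}
By~\eqref{eq:dim}, both strata have dimension $a+b+4$.

The standard coverings with $(a,b)\ne(-1,-1)$ are the \emph{hyperelliptic}
ones. According to the parities of $a$ and $b$, they form the three series
of \cite[Definition~1]{L04}, where $\tilde g$ is the genus of $\tilde M$:
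$$
\begin{array}{lll}
(a,b)=(2(\tilde g-k)-3,\ 2k+1), & \Q_{a,b}=\Q(a,a,b,b),
 & k\ge-1,\ \tilde g-k\ge2;\\[2pt]
(a,b)=(2(\tilde g-k)-3,\ 2k), & \Q_{a,b}=\Q(a,a,2b+2),
 & k\ge0,\ \tilde g-k\ge1;\\[2pt]
(a,b)=(2(\tilde g-k)-4,\ 2k), & \Q_{a,b}=\Q(2a+2,2b+2),
 & k\ge0,\ \tilde g-k\ge2.
\end{array}
$$
The three \emph{exceptional} pairs of strata of \cite{L04} are the cases
$a,b\le0$ of~\eqref{eq:standard}:
\begin{equation}
\label{eq:exceptional}
\Q(-1^4,0,0)\to\Q(2,2),\qquad
\Q(-1^4,0)\to\Q(2,-1,-1),\qquad
\Q(-1^4)\to\Q(-1^4).
\end{equation}

\subsection{Comparison of Dimensions}

\begin{Theorem}
\label{thm:main}
In Construction~\ref{constr}, suppose that $\tilde\psi$ is not a square.
Then
$$
\dim\Q<\dim\tilde\Q,
$$
unless $\pi$ is a hyperelliptic double covering or $\Q\to\tilde\Q$ is one
of the pairs~\eqref{eq:exceptional}. In those cases the dimensions are
equal.
\end{Theorem}

\begin{proof}
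The last assertion was noted after~\eqref{eq:standard}. For $P\in\Sigma$,
let $k(P)$ be its order, let $A(P)$ be the sum of the angles of the
\emph{singularities} of $\tilde\psi$ above $P$, and put
$$
c(P)=A(P)-2k(P)-2.
$$
By~\eqref{eq:dim} we have $2\dim\tilde\Q=\sum A(P)$ and
$2\dim\Q=\sum(2k(P)+2)-(4g-4)$. Subtracting gives
\begin{equation}
\label{eq:identity}
2(\dim\tilde\Q-\dim\Q)=4g-4+\sum_{P\in\Sigma}c(P).
\end{equation}
Each term is nonnegative, by~\eqref{eq:local}:
\begin{itemize}
\item at a pole, $c(P)=A(P)\ge0$;
\item above a marked point there is a ramification point, which is a zero
of angle $2e\ge4$, so $c(P)=A(P)-2\ge2$;
\item above a zero of order $k$ all points are zeros, so $A(P)=d(k+2)$
and $c(P)=(d-2)(k+2)+2\ge2$.
\end{itemize}

Suppose that $\dim\tilde\Q\le\dim\Q$, that is, $4g+\sum c(P)\le4$. If
$g\ge1$, then $g=1$ and there are no zeros or marked points, so
$\Q=\Q(\emptyset)$, contrary to Lemma~\ref{lm:empty}. Therefore
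$$
g=0\qquad\text{and}\qquad\sum_{P\in\Sigma}c(P)\le4.
$$

\smallskip\noindent\textbf{The case $d=2$.}
A noncritical pole has two poles above it, so every special point has
$c(P)\ge2$. Thus there are at most two special points, and $\pi$ is
standard by Lemma~\ref{lm:parity}. It is hyperelliptic unless its type
is $(-1,-1)$, which gives the last pair in~\eqref{eq:exceptional}.

\smallskip\noindent\textbf{The case $d\ge3$.}
A zero would have $c(P)\ge5$. Hence $\Q=\Q(-1^4,0^m)$, and $m\le2$. The
angles of the singularities of $\tilde\psi$ add up to at most
$2\dim\Q=4+2m$, and above each marked point there is a zero of even angle
at least $4$. Recall that the orders of $\tilde\psi$ add up to a multiple
of $4$.
\begin{itemize}
\item If $m=2$, these two zeros use the whole of $8$, so
$\tilde\Q=\Q(2,2)$.
\item If $m=1$, the zero either has angle $6$ and is the only singularity,
or has angle $4$ and leaves room for at most two poles. So $\tilde\Q$ is
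$\Q(4)$ or $\Q(2,-1,-1)$.
\item If $m=0$, the angles add up to at most $4$, so $\tilde\Q$ is
$\Q(\emptyset)$, $\Q(1,-1)$ or $\Q(-1^4)$.
\end{itemize}
Removing the empty strata of Lemma~\ref{lm:empty} leaves the
pairs~\eqref{eq:exceptional}.
\end{proof}

\begin{Remark}
The proof also gives the ramification in the exceptional cases. The zeros
of $\tilde\psi$ are double, and there is one above each marked point.
By~\eqref{eq:local}, the fiber of a marked point therefore contains a
single ramification point, of index $2$. Above a pole of $\psi$, the poles
of $\tilde\psi$ have index $1$ and all other points have index $2$. So the
number of poles of $\tilde\psi$ in each of these four fibers has the
parity of $d$. For the first two pairs in~\eqref{eq:exceptional}, it
follows that $d$ is even and that all poles of $\tilde\psi$ lie in one
fiber, as described in \cite[Section~3.2]{L04}.

For the third pair, the four poles are distributed as $(2,2,0,0)$,
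$(4,0,0,0)$ or $(1,1,1,1)$. Only the first distribution is described in
\cite[Section~3.2]{L04}, but the other two occur: take the self-maps of
$E/\{\pm1\}$ induced by multiplication by $2$ and by $3$ on an elliptic
curve $E$. The third exception must thus be understood as a pair of
strata, which is how it is used in Lanneau's proof.
\end{Remark}

\section{Flat Cylinders and Non-connectedness}
\label{s:flat}

Fix $(a,b)\ne(-1,-1)$. Let $\Q^{hyp}_{a,b}\subset\Q_{a,b}$ be the set of
differentials obtained from standard coverings of type $(a,b)$. We call a
holomorphic involution \emph{hyperelliptic} if its quotient is a sphere.

\begin{Lemma}
\label{lm:component}
A pair $(X,q)\in\Q_{a,b}$ lies in $\Q^{hyp}_{a,b}$ if and only if $q$ is
invariant under a hyperelliptic involution. The set $\Q^{hyp}_{a,b}$ is a
connected component of $\Q_{a,b}$.
\end{Lemma}

\begin{proof}
The deck involution of a standard covering preserves $q$. Conversely, let
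$\tau$ be a hyperelliptic involution preserving $q$. Then $q$ descends to
$X/\tau$, with at worst simple poles by~\eqref{eq:local}. By the same
formula, fixed points of $\tau$ have even order. So the singularities of
odd order are exchanged in pairs, and the singularities of $q$ form at
most two orbits. Every special point lies below a singularity, so the
covering $X\to X/\tau$ is standard by Lemma~\ref{lm:parity}. The orders of
$q$ determine its type to be $(a,b)$.

Near a point, the stratum has a chart $V/G$ with $G$ finite, in which
stabilizers are the automorphism groups of the differentials. The preimage
of $\Q^{hyp}_{a,b}$ in $V$ is the union of the fixed sets of the
hyperelliptic involutions in $G$. Hence $\Q^{hyp}_{a,b}$ is closed.

Placing the special points at $0$ and $\infty$ and rescaling $x$, we see
that $\Q^{hyp}_{a,b}$ consists of the pairs
$$
X:\ y^2=x^\varepsilon f(x),\qquad q=\frac{x^a\,(dx)^2}{f(x)}.
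$$
Here $\varepsilon=1$ for even $a$, $\varepsilon=0$ for odd $a$, and $f$ is
monic of degree $a+b+4$ with simple nonzero roots. Such polynomials form a
connected open subset of $\C^{a+b+4}$, so $\Q^{hyp}_{a,b}$ is nonempty and
connected. The holomorphic map $f\mapsto(X,q)$ has finite fibers, because
$(X,q)$ has finitely many involutions and each allows finitely many
choices of $x$. Its source and target have the same dimension, so it is
an open map. Hence $\Q^{hyp}_{a,b}$ is open.
\end{proof}

\begin{Theorem}
\label{thm:connected}
If $\max(a,b)\ge2$, the stratum $\Q_{a,b}$ is not connected. The remaining
five strata
$$
\Q(2,-1,-1),\quad\Q(1,1,-1,-1),\quad\Q(2,2),\quad\Q(2,1,1),\quad
\Q(1,1,1,1)
$$
coincide with their hyperelliptic components.
\end{Theorem}

The genus two argument below is the one in \cite{L04}, as is the idea of
excluding an involution by comparing lengths of saddle connections.
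One-cylinder models, including the word $W_r$ below, are taken from
\cite{L08,Zorich}, and \cite[Proposition~12]{Zorich} already gives
one-cylinder surfaces in the nonhyperelliptic components. The example
here is chosen to treat the three series at once.

\begin{proof}
In the first two of the five strata, $q=h\,(dz)^2$ for an elliptic function
$h$ of degree two. The deck involution of $h$ has the form
$z\mapsto z_0-z$, so it preserves $q$. In the other three,
$q=R(x)(dx)^2/y^2$ as in Lemma~\ref{lm:empty}, and this is invariant under
$y\mapsto-y$. In all five cases Lemma~\ref{lm:component} applies.

Now suppose that $a\ge2$, and put $r=a+2\ge4$ and $s=b+2\ge1$. By
Lemma~\ref{lm:component}, it is enough to find a differential in
$\Q_{a,b}$ that is invariant under no involution.

Take a horizontal flat cylinder. Cut one boundary circle into $2r$
segments, and label them in cyclic order by the word
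$$
W_r=1\,2\cdots r\ \,1\,2\cdots r.
$$
Let segments with the same label have the same length, and glue them by a
half-turn. Number the division points $v_j$ modulo $2r$, so that the $j$th
segment joins $v_{j-1}$ to $v_j$. Each has angle one half-turn, and the
gluing identifies $v_j$ with $v_{j+r+1}$. As $\gcd(r+1,2r)$ is $1$ for
even $r$ and $2$ for odd $r$, we obtain one point of angle $2r$ or two
points of angle $r$, respectively. In both cases the orders are $[a]$. In
the same way, the word $W_s$ in a second alphabet produces the orders
$[b]$ on the other circle.

Next replace $W_r$ by
$$
W'_r=1\,2\,3\,4\,5\cdots r\ \,3\,4\,1\,2\,5\cdots r,
$$
where $5\cdots r$ is empty if $r=4$. In both words, the gluings labeled
$1,2,3,4$ generate exactly the identifications
$$
v_0\sim v_2\sim v_4\sim v_{r+1}\sim v_{r+3},\qquad
v_1\sim v_3\sim v_r\sim v_{r+2}\sim v_{r+4}.
$$
The other gluings are unchanged, so the singularities still have orders
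$[a],[b]$. The differential $q=(dz)^2$ on the glued surface is not a square,
since a square root would equal $\pm dz$ on the open cylinder and the
gluings reverse $dz$. Thus $q\in\Q_{a,b}$.

Give the $r+s$ labels pairwise different lengths, with the same total on
the two circles. The glued segments are all the horizontal saddle
connections of $q$. An involution preserving $q$ permutes them and keeps
their lengths, so it maps each to itself. It therefore preserves the
cylinder and each boundary circle, and so it rotates the cylinder through
half its circumference while respecting the labels. This is impossible,
because the two halves of $W'_r$ differ.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials
and their orbit closures}, arXiv:2604.26177.

\bibitem{AW21}
P.~Apisa and A.~Wright, \emph{Marked points on translation surfaces},
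Geom. Topol. \textbf{25} (2021), 2913--2961; arXiv:1708.03411.

\bibitem{AW20}
P.~Apisa and A.~Wright, \emph{Reconstructing orbit closures from their
boundaries}, arXiv:2011.08807.

\bibitem{CG}
D.~Chen and Q.~Gendron, \emph{Towards a classification of connected
components of the strata of $k$-differentials}, Doc. Math. \textbf{27}
(2022), 1031--1100.

\bibitem{CM}
D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus:
exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{47} (2014), 309--369.

\bibitem{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli
spaces of Abelian differentials with prescribed singularities}, Invent.
Math. \textbf{153} (2003), 631--678.

\bibitem{L04}
E.~Lanneau, \emph{Hyperelliptic components of the moduli spaces of
quadratic differentials with prescribed singularities}, Comment. Math.
Helv. \textbf{79} (2004), 471--501; arXiv:math/0210099.

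\bibitem{L08}
E.~Lanneau, \emph{Connected components of the strata of the moduli spaces
of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{41} (2008), 1--56.

\bibitem{Masur}
H.~Masur, \emph{Interval exchange transformations and measured
foliations}, Ann. of Math. (2) \textbf{115} (1982), 169--200.

\bibitem{MS}
H.~Masur and J.~Smillie, \emph{Quadratic differentials with prescribed
singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv.
\textbf{68} (1993), 289--307.

\bibitem{Veech}
W.~A.~Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse
Math. \textbf{55} (1990), 117--171.

\bibitem{Zorich}
A.~Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata
of Abelian and quadratic differentials}, J. Mod. Dyn. \textbf{2} (2008),
139--185.

\end{thebibliography}

\end{document}
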